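\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\title{Reduction of the Second Law for a Closed Queue\\ to a Count of Clients and Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines, up to an absolute constant, how much heat a closed queue must forgo when it is carried between two equilibria in a finite number of steps. The thermodynamics is that of Ford, who assigns energies and a temperature to a data record.\footnote{D. Ford, \emph{Application of Thermodynamics to the Reduction of Data Generated by a Non-Standard System}, arXiv preprint, February 2004. The heat process of the same queue is revisited in arXiv:cond-mat/0601716.} His construction ends with the proposal that the least upper bound for the heating of a closed queue is the heating in an infinitely slow transition. The proposal rests on a heuristic about covering the $N$ configurations of the queue, and it does not say how close a finite process can come.

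Suppose that there are $m$ clients, that the two equilibria differ by a net displacement of $D$ clients, and that $A$ service completions are allowed. Let $\Delta^*(A)$ be the least possible shortfall from Ford's bound, in units of temperature. It is proved below that
\[
\frac{2D^2}{A+m^2}\;\le\;\Delta^*(A)\;\le\;K\,\frac{D^2}{A},
\]
where $K$ is an absolute constant. The first inequality always holds. The second holds once $A$ exceeds $D+D^2$ by a polylogarithmic factor. The number of servers and their loads enter only through that factor, and $N$ does not enter at all.

That the shortfall is nonnegative is the inequality of Hatano and Sasa.\footnote{T. Hatano and S. Sasa, Phys. Rev. Lett. 86 (2001), 3463.} Lower bounds of the form distance squared over steps are the known thermodynamic speed limits, and the first inequality is an adaptation of them.\footnote{N. Shiraishi, K. Funo and K. Saito, Phys. Rev. Lett. 121 (2018), 070601; V. T. Vo, T. Van Vu and Y. Hasegawa, Phys. Rev. E 102 (2020), 062132; N. Shiraishi, arXiv:2310.12714.} Dechant, and Van Vu and Saito, showed that speed limits can be attained when \emph{every transition rate between configurations} is controlled separately.\footnote{A. Dechant, arXiv:2110.01141; T. Van Vu and K. Saito, arXiv:2206.02684.} A queue offers no such control. For limited control, the theory of thermodynamic length expresses the cost of slow driving through the correlation functions of the whole system, but gives no estimate of them that is uniform in its size.\footnote{D. A. Sivak and G. E. Crooks, Phys. Rev. Lett. 108 (2012), 190602; see also the review arXiv:2212.00706.} The new result is the second inequality. It says that $2M$ macroscopic controls, for $M$ servers, come within a universal factor of full microscopic control, at all loads and with an explicit range of validity.

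Section 2 fixes the conventions. Section 3 builds a probability current whose size is governed by the mean queue lengths alone. Section 4 converts that current into a routing table and proves the second law.

A caution is in order. The constant $K$ is very large and has not been optimized. The routing table, as in Ford's discussion, is one of the controls.

\section{Definitions and Conventions}

There are $M\ge2$ servers and $m\ge1$ clients. A busy server $i$ completes a service at rate $q_i$ and sends the client to server $j$ with probability $P_{ij}$. Each completion is a \emph{step}, even if $j=i$. The routing table $P$ is irreducible, with invariant probability vector $\pi$. The \emph{loads} $\eta_i=\pi_i/q_i$ matter only up to a common factor. The equilibrium of $s$ clients is
\[
\nu_s(n)=\frac{\eta_1^{n_1}\cdots\eta_M^{n_M}}{Z_s},\qquad n\in\Omega_s=\Big\{n\in\mathbb Z_{\ge0}^M:\ \sum_i n_i=s\Big\}.
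\]
Its mean and root mean square are written $\av{\cdot}_s$ and $\|\cdot\|_s$. Put $\nu=\nu_m$, $N=|\Omega_m|$ and $\Upsilon_i(s)=\av{n_i}_s$. An omitted number of clients is $m$. For a function $f$ on $\Omega_{s+1}$, write $f_i(\xi)=f(\xi+e_i)$ for $\xi\in\Omega_s$.

\subsection{Two Measures and the Heat Deficit}

Fix two equilibria $\nu^0\ne\nu^1$, with mean queue lengths $\Upsilon^0,\Upsilon^1$, and set
\[
D=\frac12\sum_i|\Upsilon^1_i-\Upsilon^0_i|,\qquad
\Upsilon_*=\min_i\min(\Upsilon^0_i,\Upsilon^1_i),\qquad
L=\log\frac{m^2}{\Upsilon_*}.
\]
Then $0<D\le m$ and $e^L\ge Mm$.

A \emph{protocol} is a measurable choice of $(q,P)$ on an interval $[0,\tau]$, within a compact set of positive rates and irreducible tables. The queue starts in $\nu^0$. After time $\tau$ the controls are frozen at values with equilibrium $\nu^1$, and the queue settles. The protocol \emph{uses $A$ steps} if the expected number of steps in $[0,\tau]$ is at most $A$.

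Two measures are present at each instant: the actual law $p$ of the queue, and the equilibrium $\nu$ of the current controls. Ford's energy is $H=-\theta\log\nu$ plus a constant, and his heating rate is $\dot Q=\dot p\cdot H$. His proposed bound is $\dot Q^+=\dot\nu\cdot H=\theta\, d\mathcal S(\nu)/dt$, where $\mathcal S$ is the Shannon entropy. The comparison cannot be made instant by instant, since a settling queue has $\dot Q^+=0$ and may still absorb heat. Define instead the \emph{deficit}
\[
\Delta=\mathcal S(\nu^1)-\mathcal S(\nu^0)-\int_0^\infty\frac{\dot Q}{\theta}\,dt ,
\]
and let $\Delta^*(A)$ be its infimum over protocols using $A$ steps. Put $\sigma=-\dot p\cdot\log(p/\nu)$. Then $\dot Q/\theta=d\mathcal S(p)/dt-\sigma$. After time $\tau$, $\sigma$ is the rate of decrease of the relative entropy $\KL(p\|\nu^1)$. Hence
\begin{equation}\label{deficit}
\Delta=\int_0^\tau\sigma\,dt+\KL(p_\tau\|\nu^1).
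\end{equation}

The temperature has dropped out of (\ref{deficit}), so any temperature field may be used. Neither $\Delta$ nor the number of steps is altered by a change of clock. With Ford's choice of scale, the Matched Invariants temperature is multiplied by $c$ when all service rates are multiplied by $c$.\footnote{Its closed form is due to Ford and Huntsman; see S. Huntsman, arXiv:2104.00753.} A change of clock therefore makes any protocol isothermal at any prescribed $\theta$. The least upper bound for the heat absorbed in $A$ steps at that temperature is
\begin{equation}\label{lub}
\theta\,\big[\mathcal S(\nu^1)-\mathcal S(\nu^0)-\Delta^*(A)\big].
\end{equation}

\subsection{Properties of the Equilibrium}

Number the servers so that $\eta_1\ge\dots\ge\eta_M$. Let $X_s=Z_{s-1}/Z_s$, with $X_s=0$ for $s\le0$. For $y\in\mathbb Z_{\ge0}^M$ with sum $k$, the product form gives
\begin{equation}\label{shift}
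\nu_s(n\ge y)=\eta_1^{y_1}\cdots\eta_M^{y_M}\,X_sX_{s-1}\cdots X_{s-k+1},
\end{equation}
and on this event $n-y$ has law $\nu_{s-k}$. One result is imported from queueing theory: \emph{the throughput $X_s$ is nondecreasing and concave in $s\ge0$.}\footnote{J. G. Shanthikumar and D. D. Yao, Math. Oper. Res. 13 (1988), 524--534. They prove this whenever each service rate is a nondecreasing concave function of the local queue length, as $q_i\mathbf 1\{n_i>0\}$ is.}

For $s\ge1$ introduce
\begin{gather*}
\rho_i(s)=\eta_iX_s=\nu_s(n_i>0),\qquad G_i^s(k)=\nu_s(n_i\ge k),\qquad \gamma_k(s)=1-\frac{X_{s-k}}{X_s},\\
v_i(s)=\sum_{k\ge1}kG_i^s(k)=\tfrac12\av{n_i(n_i+1)}_s,\qquad \omega_i(s)=\Upsilon_i(s)-\Upsilon_i(s-1).
\end{gather*}
Dropping the label $s$, equation (\ref{shift}) and the monotonicity of $X$ give
\begin{gather}
G_i(k+1)=\rho_i(1-\gamma_k)G_i(k),\qquad G_i(k+l)\le G_i(k)G_i(l),\label{tails}\\
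\Upsilon_i(s)=\rho_i\big(1+\Upsilon_i(s-1)\big),\qquad \omega_i=\sum_{k\ge1}G_i(k)\gamma_k .\label{mva}
\end{gather}
In particular $\omega$ is a probability vector. Also $v_1\ge\dots\ge v_M$, $v_i\ge\Upsilon_i$ and $2v_i\ge\Upsilon_i(1+\Upsilon_i)$.

By concavity, $\gamma_k/k$ is nondecreasing for $1\le k\le s$. The ratio $\omega_i/v_i$ is the average of $\gamma_k/k$ with weights $kG_i(k)$, so it is at least $\gamma_1$. It is largest for $i=1$, because $G_1(k)/G_i(k)$ is nondecreasing in $k$. Therefore
\begin{equation}\label{curv}
\gamma_1\sum_jv_j\le1,\qquad \omega_1\sum_jv_j\ge v_1 .
\end{equation}

Finally let $i\ge2$. Moving a client from server $i$ to server $1$ does not decrease the weight of a configuration, so $\nu_s(n_i=k)$ is nonincreasing in $k$. Thus
\[
1=\sum_{k\ge0}\nu_s(n_i=k)\big[\nu_s(n_i=k)+2G_i(k+1)\big]\le(1-\rho_i)(1+2\Upsilon_i).
\]
Combined with $2v_i\ge\Upsilon_i(1+\Upsilon_i)$, this gives
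\begin{equation}\label{vlow}
v_i\ge\frac{\rho_i}{8(1-\rho_i)^2}\qquad(i\ge2).
\end{equation}

\section{Currents Matched to the Mean Queue Lengths}

Let $g$ be a function on $\Omega_m$. A \emph{current} for $g$ is a family $J_1,\dots,J_M$ of functions on $\Omega_{m-1}$, with sum zero, such that
\[
\Cov_\nu(f,g)=\Big\langle\sum_kJ_kf_k\Big\rangle_{m-1}\qquad\text{for all }f.
\]
If $\log\eta$ moves with velocity $a$, then $\dot\nu\cdot f=\Cov_\nu(f,a\cdot n)$. A current for $a\cdot n$ therefore describes how single clients must move to keep up with the equilibrium. Its mean is $\dot\Upsilon=Ca$, where $C$ is the covariance matrix of the queue lengths.

A controller who sees the configuration pays for the mean size of a current. A routing table does not see the configuration, and pays for its root mean square. The task is to find a current for which the two are comparable.

\subsection{Adding One Client}

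\begin{lemma}\label{add}
For each $s\ge0$ there are functions $w_j=w_j^s\ge0$ on $\Omega_s$, with $\sum_jw_j=1$, such that
\begin{enumerate}
\item[(a)] $\av{f}_{s+1}=\av{\sum_jw_jf_j}_s$ for all $f$;
\item[(b)] $\sum_j\|w_j\|_s\le27$;
\item[(c)] $\nu_s(w_j>16\lambda/j)\le e^{-\lambda}$ for all $j$ and all $\lambda\ge1$.
\end{enumerate}
\end{lemma}

The rule used is the sequential quantile coupling, and the existence of a rule satisfying (a) is familiar from Efron's monotonicity theorem.\footnote{B. Efron, Ann. Math. Statist. 36 (1965), 272--279. Identity (\ref{bochner}) below is a discrete identity of Bochner type, and (\ref{hardy}) is a form of Hardy's inequality.} The substance is (b), where the Cauchy--Schwarz inequality alone gives $\sqrt M$.

\begin{proof}
Let $Z^k_h$ and $X^k_h$ refer to the first $k$ servers holding $h$ clients. For $k\ge2$ put
\[
\ell_k(h)=Z^{k-1}_h/Z^k_h=1-\eta_kX^k_h ,
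\]
which is nonincreasing in $h$. For $\xi\in\Omega_s$ let $S_k=\xi_1+\dots+\xi_k$, and define
\[
r_1=0,\qquad r_k=\frac{\ell_k(S_k+1)}{\ell_k(S_{k-1})}\quad(k\ge2),\qquad w_k=(1-r_k)\prod_{j>k}r_j .
\]
The new client thus visits the servers $M,M-1,\dots$ in turn, and passes server $k$ with probability $r_k$.

\emph{Proof of (a).} Fix $k\ge2$, condition on $S_k=z$, and scale the loads so that $\eta_k=1$. Write $\mathsf a_h=Z^{k-1}_h$, $\mathsf b_h=Z^k_h=\mathsf a_0+\dots+\mathsf a_h$ and $U_h=\mathsf b_h/\mathsf a_h=1/\ell_k(h)$. Then $S_{k-1}=h$ has probability $\mathsf a_h/\mathsf b_z$, and in that case $r_k=U_h/U_{z+1}$. After the client has been offered to server $k$, the first $k-1$ servers hold at most $h\le z$ clients with probability
\[
\frac{\mathsf b_h}{\mathsf b_z}-\frac{\mathsf a_h}{\mathsf b_z}\frac{U_h}{U_{z+1}}=\frac{\mathsf b_h}{\mathsf b_{z+1}} .
\]
This is the equilibrium value for $z+1$ clients. The decision depends only on $S_{k-1}$ and $S_k$, so induction on $k$ proves (a).

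\emph{Proof of (b).} Keep this notation, and let $\delta_k(h)=X^k_{h+1}-X^k_h\ge0$. Take $\mathsf a_{-1}=\mathsf b_{-1}=0$ and $Y_h=\mathsf a_hU_{h+1}^2-\mathsf b_hU_{h+1}$. The relations $\mathsf b_h/\mathsf a_{h+1}=U_{h+1}-1$ and $\mathsf b_h(U_h-1)=\mathsf b_{h-1}U_h$ give
\[
\mathsf a_h\big[U_h^2\,\delta_{k-1}(h)+(U_{h+1}-U_h)^2\big]=Y_h-Y_{h-1}.
\]
Sum over $0\le h\le z$ and divide by $\mathsf b_zU_{z+1}^2$. With $d_h=(U_{h+1}-U_h)/U_{z+1}\ge0$, and with the scale of the loads restored, the result is
\begin{equation}\label{bochner}
\delta_k(z)=E\big[r_k^2\,\delta_{k-1}(S_{k-1})+\eta_k^{-1}d_{S_{k-1}}^2\,\big|\,S_k=z\big].
\end{equation}

Next put $g_h=1-U_h/U_{z+1}$, so that $g_{z+1}=0$ and $g_h-g_{h+1}=d_h$. Summation by parts gives
\[
\sum_{h\le z}\mathsf a_hg_h^2=\sum_{h\le z}\mathsf b_h(g_h^2-g_{h+1}^2)\le2U_z\sum_{h\le z}\mathsf a_hg_hd_h .
\]
By the Cauchy--Schwarz inequality,
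\begin{equation}\label{hardy}
\ell_k(z)^2\,E\big[(1-r_k)^2\,\big|\,S_k=z\big]\le4\,E\big[d_{S_{k-1}}^2\,\big|\,S_k=z\big].
\end{equation}

Insert (\ref{hardy}) in (\ref{bochner}) and iterate from $k=M$ down to $k=2$. This is legitimate because, given $S_k,\dots,S_M$, the first $k$ servers are in equilibrium with $S_k$ clients. For the rest of the proof of (b), evaluate $\rho_k$, $v_k$ and $\gamma_1$ at $s+1$ clients, and put $\kappa_k=1-\rho_k$. Since $\delta_M(s)=X_{s+1}\gamma_1$, the iteration and (\ref{curv}) yield
\begin{equation}\label{energy}
\sum_{k\ge2}\frac{\av{w_k^2\,\ell_k(S_k)^2}_s}{\rho_k}\le4\gamma_1\le\frac4{\sum_jv_j}.
\end{equation}

The random weights $\ell_k(S_k)$ must now be removed. Let $B_k$ be the event $\ell_k(S_k)<\kappa_k/4$. By Cauchy--Schwarz, (\ref{energy}) and (\ref{vlow}),
\[
\sum_{k\ge2}\|w_k\mathbf 1_{B_k^c}\|_s\le\Big(\frac4{\sum_jv_j}\sum_{k\ge2}\frac{16\rho_k}{\kappa_k^2}\Big)^{1/2}\le\sqrt{512}<23 .
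\]

To treat $B_k$, note that
\[
\ell_k(h)\ge1-\frac{\eta_k}{\eta_1},\qquad \ell_k(h)\ge\frac{k-1}{h+k-1}.
\]
The first bound holds because $\eta_1X^k_h\le1$. The second follows by summing the first identity of (\ref{mva}) over the first $k$ servers, which gives $h\ge\eta_kX^k_h(k+h-1)$. Suppose that $B_k$ is nonempty. The first bound then gives $\kappa_k=\kappa_1+\rho_1(1-\eta_k/\eta_1)<\kappa_1+\kappa_k/4$, that is, $\kappa_k/4<\kappa_1/3$. By the second bound, $B_k$ implies $S_k+k>3(k-1)/\kappa_1$.

Let $\zeta=(1-\kappa_1/2)^{-1}\ge e^{\kappa_1/2}$. The function $\zeta^{S_k}$ is a nonnegative combination of indicators of events $\{\xi\ge y\}$. By (\ref{shift}), each of these has probability at most $\rho_1^{y_1+\dots+y_k}$. Hence
\[
\av{\zeta^{S_k}}_s\le\Big(\frac{1-\rho_1}{1-\rho_1\zeta}\Big)^k=\Big(\frac2\zeta\Big)^k ,
\]
and Markov's inequality gives $\nu_s(B_k)\le2^ke^{-3(k-1)/2}$. The square roots of these numbers, summed over $k\ge2$, total less than $3$. Since every $w_k\le1$, the sum in (b) is at most $1+23+3$.

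\emph{Proof of (c).} The case $j=1$ is trivial. For $k\ge2$, apply (\ref{curv}) and (\ref{vlow}) to the first $k$ servers holding $h+1$ clients. For that network,
\[
\ell_k(h)-\ell_k(h+1)=\rho_k\gamma_1\le\frac{\rho_k}{kv_k}\le\frac{8\,\ell_k(h+1)^2}{k}.
\]
So $U_{h+1}-U_h\le8/k$, and
\[
w_k\le1-r_k\le\frac8k(\xi_k+1)\,\ell_k(S_k).
\]
Given $S_k$, the probability of $\xi_k\ge y$ is at most $(1-\ell_k(S_k))^y$ for integers $y\ge0$. The event $w_k>16\lambda/k$ forces $\xi_k\ell_k(S_k)>\lambda$, which has probability at most $e^{-\lambda}$.
\end{proof}

\subsection{Changing One Load}

A current for $n_i$ is obtained by applying the addition rule with some clients held back at server $i$. Let $\mathsf c_y=\av{(n_i-y)_+}_m/G^{m-1}_i(y)$ for $0\le y\le m-1$, and define on $\Omega_{m-1}$
\[
T_{ij}(\xi)=\sum_{y=0}^{\xi_i}\mathsf c_y\,w_j^{m-1-y}(\xi-ye_i).
\]

\begin{lemma}\label{one}
For every $f$, $\ \Cov_\nu(f,n_i)=\av{\sum_jT_{ij}(f_i-f_j)}_{m-1}$. Moreover
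\[
0\le \mathsf c_y\le\Upsilon_i,\qquad \sum_j\|T_{ij}\|_{m-1}\le108\,v_i .
\]
\end{lemma}

\begin{proof}
Let $\mu_y$ be the mean of $f$ under $\nu$ given $n_i\ge y$. By (\ref{shift}), $\mu_y=\av{f(\cdot+ye_i)}_{m-y}$. Writing $n_i=\sum_{k\ge1}\mathbf 1\{n_i\ge k\}$ gives
\[
\Cov_\nu(f,n_i)=\sum_{k\ge1}G_i(k)(\mu_k-\mu_0)=\sum_{y=0}^{m-1}\av{(n_i-y)_+}_m\,(\mu_{y+1}-\mu_y).
\]
By Lemma \ref{add}(a) and (\ref{shift}), $\mu_{y+1}-\mu_y$ is the mean of $\sum_jw_j^{m-1-y}(\xi-ye_i)(f_i-f_j)(\xi)$ under $\nu_{m-1}$ given $\xi_i\ge y$. This proves the identity.

Again by (\ref{shift}), $\mathsf c_y=\rho_i(1+\Upsilon_i(m-1-y))$, which is at most $\Upsilon_i$ by (\ref{mva}). Lemma \ref{add}(b) and the triangle inequality then give
\[
\sum_j\|T_{ij}\|_{m-1}\le27\,\Upsilon_i\sum_{y\ge0}\sqrt{G^{m-1}_i(y)} .
\]
By (\ref{tails}), the terms with indices $2y$ and $2y+1$ are each at most $G_i^{m-1}(y)$. The right side is therefore at most $54\,\Upsilon_i(1+\Upsilon_i)\le108\,v_i$.
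\end{proof}

\subsection{Recovering the Loads from the Mean Queue Lengths}

Lemma \ref{one} prices a change in terms of the loads. The next lemma converts that price into a number of clients.

\begin{lemma}\label{inv}
Let $a\in\mathbb R^M$ and $D=\frac12\sum_i|(Ca)_i|$. If $c$ is a median of $a$ under $\omega$, then
\[
\sum_iv_i|a_i-c|\le304\,D .
\]
\end{lemma}

\begin{proof}
For $i\ne j$, equation (\ref{shift}) gives
\begin{equation}\label{cov}
-C_{ij}=\sum_{l=1}^mG_j(l)\big[\Upsilon_i(m)-\Upsilon_i(m-l)\big].
\end{equation}
Since $0\le\omega_i(s)\le1$, it follows that $0\le-C_{ij}\le v_j$. The rows of $C$ sum to zero, so $(Ca)_i=\sum_{j\ne i}|C_{ij}|(a_i-a_j)$. The main step is the bound
\begin{equation}\label{minor}
|C_{ij}|\ge v_i\omega_j/8\qquad(i\ge2,\ j\ne i).
\end{equation}

Put $\rho=\rho_2$ and $\kappa=1-\rho$, and define for $0\le l\le m$
\[
x_l=\frac{\rho\gamma_l}{\kappa+\rho\gamma_l},\qquad \varepsilon_l=\gamma_l(1-x_l)=\frac{\kappa x_l}{\rho}.
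\]
Concavity of $X$ makes $X_{s-l}/X_s$ nondecreasing in $s$. Hence $G_i^{m-l}(k)\le(1-\gamma_l)^kG_i(k)$. For $i\ge2$, both $G_i(k)/\rho^k$ and $(1-(1-\gamma_l)^k)/k$ are nonincreasing in $k$. Chebyshev's sum inequality with weights $k\rho^k$ gives
\[
\Upsilon_i(m)-\Upsilon_i(m-l)\ge\sum_{k\ge1}G_i(k)\big(1-(1-\gamma_l)^k\big)\ge v_i\,\frac{\sum_{k\ge1}\rho^k(1-(1-\gamma_l)^k)}{\sum_{k\ge1}k\rho^k}=v_i\varepsilon_l .
\]
By (\ref{cov}), it is enough to show that $\omega_j\le8\sum_lG_j(l)\varepsilon_l$.

Let $Z'$ be the partition function without server $2$. Then $x_l=1-\kappa Z_{m-l}/Z'_{m-l}$. Because $Z'_{s+1}\ge\eta_1Z'_s\ge\eta_2Z'_s$,
\[
\frac{Z_{s+1}}{Z'_{s+1}}=1+\frac{\eta_2Z_s}{Z'_{s+1}}\le1+\frac{Z_s}{Z'_s}.
\]
Thus $x_0=0$ and $0\le x_l-x_{l-1}\le\kappa$.

Now split the sum $\omega_j=\sum_lG_j(l)\gamma_l$. Terms with $x_l<2/3$ have $\gamma_l\le3\varepsilon_l$. If other terms exist, let $l_0$ be the first. By (\ref{tails}), $G_j(l)\gamma_l\le G_j(l)-G_j(l+1)$, so the terms with $l\ge l_0$ total at most $G_j(l_0)$. On the other hand,
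\[
\sum_{l=1}^{l_0}\varepsilon_l\ge\sum_{l=1}^{l_0}x_l(x_l-x_{l-1})\ge\frac{x_{l_0}^2}2\ge\frac29 ,
\]
so that $G_j(l_0)\le\frac92\sum_lG_j(l)\varepsilon_l$. Since $3+\frac92<8$, (\ref{minor}) follows.

Let $\mathcal I=\{i:a_i>c\}$. Its complement has $\omega$-mass at least $1/2$. The entries of $Ca$ sum to zero, so
\[
D\ge\sum_{i\in\mathcal I}(Ca)_i=\sum_{i\in\mathcal I,\,j\notin\mathcal I}|C_{ij}|(a_i-a_j)\ge\frac1{16}\sum_{i\ge2}v_i(a_i-c)_+ .
\]
The same holds for negative parts. Servers $2,\dots,M$ therefore contribute at most $32D$.

If $a_1=c$, the proof is finished. Otherwise $\omega_1\le1/2$, and (\ref{minor}) and (\ref{curv}) give
\[
C_{11}\ge\frac{\omega_1}8\sum_{j\ge2}v_j\ge\frac{(1-\omega_1)v_1}8\ge\frac{v_1}{16}.
\]
Also $C_{11}(a_1-c)=(Ca)_1+\sum_{j\ge2}|C_{1j}|(a_j-c)$. As $|C_{1j}|\le v_j$, this is at most $D+16D$ in absolute value. So server $1$ contributes at most $272D$.
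\end{proof}

\subsection{Consequence for the Routing Table}

Let $a$ be nonconstant, and take $D$ and $c$ as in Lemma \ref{inv}. By Lemma \ref{one},
\[
J_k=(a_k-c)\sum_jT_{kj}-\sum_i(a_i-c)T_{ik}
\]
is a current for $a\cdot n$. Write $w=w^{m-1}$. Define $\pi$ to be the average of the four probability vectors proportional to
\begin{equation}\label{pi}
\|J_k\|_{m-1},\qquad \|w_k\|_{m-1},\qquad v_k|a_k-c|,\qquad 1/k .
\end{equation}

\begin{lemma}\label{route}
With $K_0=140000$,
\[
\Big\langle\sum_k\frac{J_k^2}{\pi_k}\Big\rangle_{m-1}\le(K_0D)^2,\qquad
\Big\langle\sum_k\frac{w_k^2}{\pi_k}\Big\rangle_{m-1}\le54^2,\qquad
\sum_k|J_k|\le608\,mD .
\]
For each integer $\lambda\ge1+\log M$, outside a set of $\nu_{m-1}$-probability at most $2M^2me^{-\lambda}$,
\begin{equation}\label{good}
|J_k|\le K_0\lambda^3D\,\pi_k\quad\text{and}\quad w_k\le64\lambda^2\pi_k\qquad\text{for all }k .
\end{equation}
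\end{lemma}

\begin{proof}
Lemmas \ref{one} and \ref{inv} give $\sum_k\|J_k\|_{m-1}\le2\cdot108\cdot304\,D\le K_0D/2$. The first two bounds follow from this, Lemma \ref{add}(b) and the first two entries of (\ref{pi}). The third follows from $\sum_jT_{ij}\le\Upsilon_i(\xi_i+1)\le mv_i$.

By Markov's inequality and (\ref{tails}), $\nu_{m-1}(\xi_i\ge\lambda\lceil e\Upsilon_i\rceil)\le e^{-\lambda}$. By Lemma \ref{add}(c) and (\ref{shift}), the event that $\xi_i\ge y$ and $w_j^{m-1-y}(\xi-ye_i)>16\lambda/j$ also has probability at most $e^{-\lambda}$. There are at most $M+M^2m$ events of these two kinds. Off their union, $\xi_i+1\le3\lambda(1+\Upsilon_i)$, and so
\[
\sum_jT_{ij}\le6\lambda v_i,\qquad T_{ik}\le\frac{96\lambda^2v_i}k,\qquad w_k\le\frac{16\lambda}k .
\]
The last two entries of (\ref{pi}) give $v_k|a_k-c|\le1216D\pi_k$ and $1/k\le4\lambda\pi_k$. Hence $|J_k|\le1216(6\lambda+96\lambda^3)D\pi_k$, and (\ref{good}) follows.
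\end{proof}

\section{Application to the Driven Closed Queue}

Let $\mathcal L$ be the generator of the queue. The equilibrium fluxes $F_{ij}=\rho_iq_iP_{ij}$ satisfy $\sum_iF_{ij}=\sum_iF_{ji}$. By (\ref{shift}),\footnote{This form of the identity appears in J. Hermon and J. Salez, arXiv:1808.00325.}
\begin{equation}\label{form}
\av{f\,\mathcal Lg}_m=\sum_{i,j}F_{ij}\av{f_i(g_j-g_i)}_{m-1}.
\end{equation}

The protocol is as follows. The map from loads, up to a common factor, to mean queue lengths is a diffeomorphism onto the open simplex, as for any minimal exponential family on a finite set. Choose smooth loads for which
\[
\Upsilon(t)=(1-t)\Upsilon^0+t\Upsilon^1,\qquad0\le t\le1 .
\]
The velocity $a=d\log\eta/dt$ then satisfies $\frac12\sum_i|(Ca)_i|=D$. At each time, rank the servers by load, take the smallest median $c$, and form $J$ and $\pi$ as in Section 3.4. With $\alpha=A/2$, set
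\begin{equation}\label{protocol}
P_{ij}=\pi_j,\qquad q_i=\frac{\alpha\pi_i}{\rho_i}.
\end{equation}
These controls have the required loads, and $F_{ij}=\alpha\pi_i\pi_j$. They are measurable in $t$ when ties are broken by a fixed rule. They stay in a compact set, since $\rho_i\ge\Upsilon_*/m$ and $\pi$ is bounded below by the last entry of (\ref{pi}).

\subsection{Computation of the Lag}

The actual law lags behind $\nu$. The lag is estimated by running an observable backward in time.\footnote{Bounds on annealing in terms of the transport cost of the equilibrium path are due to W. Guo, M. Tao and Y. Chen, arXiv:2502.04575, and, for finite spaces and by backward propagation, to Y. He, T. Jiang, Z. Lei, S. Wang and C. Zhang, arXiv:2605.05877. The quantity needed here is the mean heat, and the transport cost is supplied by Section 3.}

Write $A=\chi(D+D^2)$, and suppose that $\chi\ge KL^6$. Put
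\[
\lambda=\lceil7L+\log(5000\chi)\rceil,\qquad R=K_0\lambda^3D .
\]
Since $L\le(\chi/K)^{1/6}$ and $\chi\ge K(\log2)^6$, a sufficiently large absolute $K$ ensures that $\chi\ge4K_0^2\lambda^6$. Fix such a $K$, with $K\ge5K_0^2$. Using $Mm\le e^L$, $D\le e^L$ and $\alpha\le\chi e^{2L}$, one then has
\begin{equation}\label{small}
R^2+17\lambda R\le\frac\alpha2,\qquad 2M^2me^{-\lambda}\cdot608\,mD\cdot4e^{2L}\le\frac1\alpha .
\end{equation}

\begin{lemma}\label{lag}
Let $g$ be an observable depending measurably on $t$. Suppose that at each time $g$ has a current $I$, and that for a constant $b$
\[
\Big\langle\sum_kI_k^2/\pi_k\Big\rangle_{m-1}\le b^2,\qquad |g-\av{g}_m|\le e^Lb .
\]
Then under the protocol (\ref{protocol}),
\[
\Big|\int_0^1(p-\nu)\cdot g\,dt\Big|\le\frac{\sqrt6\,K_0D\,b}\alpha .
\]
\end{lemma}

\begin{proof}
Solve $\dot\phi+\mathcal L\phi=-(g-\av{g}_m)$ backward from $\phi=0$ at $t=1$. The maximum principle gives $|\phi|\le e^Lb$. Define
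\[
\psi=\phi-\av{\phi}_m,\qquad V=\av{\psi^2}_m,\qquad \bar\psi=\sum_k\pi_k\psi_k,\qquad W=\sum_k\pi_k(\psi_k-\bar\psi)^2 ,
\]
and $\mathcal W=\av{W}_{m-1}$. By (\ref{form}), $-\av{\psi\mathcal L\psi}_m=\alpha\mathcal W$. Because currents sum to zero, Cauchy--Schwarz gives
\[
|\Cov_\nu(\phi,g)|\le b\sqrt{\mathcal W},\qquad |\dot\nu\cdot\phi|\le K_0D\sqrt{\mathcal W}.
\]
Now $d(p\cdot\phi)/dt=-(p-\nu)\cdot g$ and $d(\nu\cdot\phi)/dt=\dot\nu\cdot\phi$. Since $p=\nu$ at $t=0$,
\begin{equation}\label{dual}
\Big|\int_0^1(p-\nu)\cdot g\,dt\Big|=\Big|\int_0^1\dot\nu\cdot\phi\,dt\Big|\le K_0D\Big(\int_0^1\mathcal W\,dt\Big)^{1/2}.
\end{equation}

To bound the last integral, differentiate $V$:
\begin{equation}\label{vdot}
-\dot V=-2\alpha\mathcal W+2\Cov_\nu(\phi,g)-\Big\langle\sum_kJ_k\psi_k^2\Big\rangle_{m-1}.
\end{equation}
The middle term is at most $\alpha\mathcal W/2+2b^2/\alpha$. For the last term, write
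\[
\sum_kJ_k\psi_k^2=2\bar\psi\sum_kJ_k(\psi_k-\bar\psi)+\sum_kJ_k(\psi_k-\bar\psi)^2 .
\]
Let $\tilde\psi=\sum_kw_k\psi_k$. Jensen's inequality and Lemma \ref{add}(a) give $\av{\tilde\psi^2}_{m-1}\le V$. Where (\ref{good}) holds, $|\bar\psi-\tilde\psi|\le8\lambda\sqrt W$, and therefore
\[
\Big|\sum_kJ_k\psi_k^2\Big|\le2R|\bar\psi|\sqrt W+RW\le\tilde\psi^2+(R^2+17\lambda R)W .
\]
Elsewhere the same sum is at most $608\,mD\,(2e^Lb)^2$. By Lemma \ref{route} and (\ref{small}), the last term of (\ref{vdot}) is at most $V+\alpha\mathcal W/2+b^2/\alpha$ in absolute value. Altogether,
\[
-\dot V\le V-\alpha\mathcal W+3b^2/\alpha .
\]
Multiply by $e^t$ and integrate, using $V(1)=0\le V(0)$. This gives $\int_0^1\mathcal W\,dt\le3(e-1)b^2/\alpha^2\le6b^2/\alpha^2$, and (\ref{dual}) finishes the proof.
\end{proof}

\subsection{In Particular for Heat and for Steps}

First take $g=a\cdot n$. Along the protocol, $d\KL(p\|\nu)/dt=-\sigma-(p-\nu)\cdot g$. So (\ref{deficit}) becomes
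\[
\Delta=-\int_0^1(p-\nu)\cdot g\,dt .
\]
Lemma \ref{inv} and $v_i\ge\Upsilon_*$ give $|g-\av g_m|\le m(\max a-\min a)\le304\,mD/\Upsilon_*$. Lemma \ref{lag} thus applies with $I=J$ and $b=K_0D$, and
\begin{equation}\label{upper}
\Delta\le\frac{2\sqrt6\,K_0^2D^2}A\le\frac{KD^2}A .
\end{equation}

Next take $g=\sum_iq_i\mathbf 1\{n_i>0\}$, the rate at which steps occur. Here $\av g_m=\alpha$ and $0\le g\le\alpha m/\Upsilon_*$. By (\ref{shift}), $\av{fg}_m=\alpha\av{\sum_k\pi_kf_k}_{m-1}$. Lemma \ref{add}(a) then shows that $I=\alpha(\pi-w)$ is a current for $g$. It satisfies $\sum_kI_k^2/\pi_k=\alpha^2(\sum_kw_k^2/\pi_k-1)$, so Lemma \ref{lag} applies with $b=54\alpha$. Since $A\ge\chi D\ge4K_0^2D$, the expected number of steps is
\begin{equation}\label{steps}
\int_0^1p\cdot g\,dt\le\frac A2+133K_0D\le A .
\end{equation}

\subsection{The Second Law in Finitely Many Steps}

\begin{theorem}
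There is an absolute constant $K$ such that the following holds for all $M\ge2$, all $m\ge1$ and every pair of distinct equilibria.
\begin{enumerate}
\item[(i)] Every protocol using $A\ge0$ steps has $\Delta\ge2D^2/(A+m^2)$.
\item[(ii)] If $A\ge K(D+D^2)L^6$, then the protocol (\ref{protocol}) uses $A$ steps and has $\Delta\le KD^2/A$.
\end{enumerate}
In particular, whenever $A\ge2Km^2L^6$, the least upper bound for the heat absorbed at temperature $\theta$ is
\[
\theta\Big[\mathcal S(\nu^1)-\mathcal S(\nu^0)-k\,\frac{D^2}A\Big]\qquad\text{for some }k\in[1,K].
\]
\end{theorem}

\begin{proof}
Part (ii) is (\ref{upper}) together with (\ref{steps}).

For (i), take any protocol, reversible or not. Let $u=p/\nu$ and $y_i=\av{u_i}_{m-1}=p(n_i>0)/\rho_i$. By (\ref{form}) and the log-sum inequality,
\[
\sigma=\sum_{i,j}F_{ij}\Big\langle u_i\log\frac{u_i}{u_j}\Big\rangle_{m-1}\ge\sum_{i,j}F_{ij}\,y_i\log\frac{y_i}{y_j}.
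\]
The right side is the relative entropy between the measures $F_{ij}y_i$ and $F_{ij}y_j$ on pairs of servers. Both have total mass $r(t)$, the expected rate of steps.

Let $f$ count the clients at those servers where $\Upsilon^1_j>\Upsilon^0_j$, so that $(\nu^1-\nu^0)\cdot f=D$. Then $\dot p\cdot f$ is the sum of $F_{ij}(y_i-y_j)$ over all $i$ and all such $j$. Pinsker's inequality gives $|\dot p\cdot f|\le\sqrt{r\sigma/2}$. Since $0\le f\le m$, it also gives $|(\nu^1-p_\tau)\cdot f|\le m\sqrt{\KL(p_\tau\|\nu^1)/2}$. By Cauchy--Schwarz and (\ref{deficit}),
\[
D\le\Big(\frac A2\int_0^\tau\sigma\,dt\Big)^{1/2}+m\Big(\frac{\KL(p_\tau\|\nu^1)}2\Big)^{1/2}\le\Big(\frac{(A+m^2)\Delta}2\Big)^{1/2}.
\]
This is (i). The last assertion follows from (i), (ii) and (\ref{lub}), because $D+D^2\le2m^2$.
\end{proof}

The range $A\ge2Km^2L^6$ of the two-sided estimate is optimal apart from the factor $2KL^6$. To see this, take two servers with equal loads and switch at once to a nearby equilibrium, using no steps. The deficit is $\KL(\nu^0\|\nu^1)$. As $D\to0$ this is asymptotic to $D^2/(2\operatorname{Var}n_1)=6D^2/(m(m+2))$. No lower bound of order $D^2/A$ can therefore hold when $A$ is much smaller than $m^2$.

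Microscopic control would not change the order of the answer. Suppose that single clients may be moved at arbitrary configuration-dependent rates obeying detailed balance. Dechant's inequality, cited in the Introduction, states that $\int_0^\tau\sigma\,dt\ge2W_1(p_0,p_\tau)^2/A$, where $W_1$ is the transport distance in which moving one client has unit cost. Since $W_1(p_0,p_\tau)\ge|(p_\tau-p_0)\cdot f|$, the last display of the proof still holds, and so does (i). In the two-sided range, a routing table with identical rows is thus within a universal factor of any such controller.

Finally, a deficit of at most $\epsilon$ is achieved with $K(D+D^2)L^6+KD^2/\epsilon$ steps. When $M=m$ and $\Upsilon_*$ is at least an inverse power of $m$, this is of order $m^2(\log^6m+1/\epsilon)$ at most, whereas $N=\binom{2m-1}{m}$ grows exponentially. The queue can come arbitrarily close to Ford's bound while visiting only a vanishing fraction of its configurations.

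\end{document}
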